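\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\title{\bf Groups with the same Brauer character table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $p$-Brauer character table of a finite group determines
the prime divisors of each chief factor which is not a $p$-group, and the
isomorphism type of each chief factor of order prime to $p$.
In particular, the table determines whether the group is $p$-solvable.
We also prove that, for every prime $p$, two nonabelian finite simple groups
with the same $p$-Brauer character table are isomorphic.
\end{abstract}

\section{Introduction}

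Let $p$ be a prime, $k$ an algebraically closed field of characteristic $p$,
and $G$ a finite group. Denote by $G^0$ the set of $p$-regular elements of $G$
and by $\IBr(G)$ the set of its irreducible Brauer characters.
For $\varphi\in\IBr(G)$, denote by $\Phi_\varphi$ the corresponding projective
indecomposable character. We say that $G$ and a finite group $H$ have
\emph{the same Brauer table} if there are a bijection $K\mapsto K'$ between their
$p$-regular classes and a bijection $\varphi\mapsto\varphi'$ from $\IBr(G)$ to
$\IBr(H)$ such that $\varphi(K)=\varphi'(K')$ for all $K$ and $\varphi$.
No compatibility with power maps, element orders or class sizes is required.

Kimmerle, Lyons, Sandling and Teague proved that the ordinary character table
of a finite group determines its chief factors (see \cite{KLST}). Their proof
rests on the orders of the normal subgroups, which that table displays.
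Navarro asked which properties of a group can be read from its Brauer table
(see \cite{N23}). Here the orders are lost. The groups $G$ and $G/O_p(G)$ have
the same Brauer table, and $|G|_p$ cannot be recovered even when $O_p(G)=1$.
Solvability can still be detected by Burnside's $p^aq^b$ theorem. To detect
$p$-solvability, however, one must decide whether $p$ divides the order of a
nonabelian chief factor. The $p'$-part of that order is not enough for this,
since $|A_p|_{p'}=|A_{p-1}|$ for $p\geq7$. As far as we know, it has been open whether the
Brauer table determines $p$-solvability, and whether it distinguishes the
nonabelian simple groups from each other.

We answer both questions. Call a chief factor \emph{visible} if it is not a
$p$-group, and count chief factors with their multiplicities in a chief series.

\begin{thm}\label{MT}
Assume that $G$ and $H$ have the same Brauer table. Then there is a bijection
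between the visible chief factors of $G$ and those of $H$ such that
corresponding factors $N$ and $M$ satisfy the following.

\noindent{\bf (i)} We have $|N|_{p'}=|M|_{p'}$, and $N$ is abelian if and only if
$M$ is abelian.

\noindent{\bf (ii)} The prime $p$ divides $|N|$ if and only if it divides $|M|$.

\noindent{\bf (iii)} If $p$ does not divide $|N|$, then $N\cong M$.

\noindent In particular, $G$ is $p$-solvable if and only if $H$ is $p$-solvable.
\end{thm}

\begin{thm}\label{ST}
Two nonabelian finite simple groups with the same Brauer table are isomorphic.
\end{thm}

The main point in Theorem \ref{MT} is the statement {\bf (ii)}. Since the class
sizes are unknown, we ask whether \emph{some} choice of positive numbers in their
place yields orthogonality relations on a given normal subgroup. This question
depends only on the table. A positive answer forces a relation between simple
and projective modules, analogous to the relation
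$\Phi_\varphi=\Phi_1\varphi$ studied by Brockhaus (see \cite{B85}), and this
relation restricts the blocks of the normal subgroup. Both theorems depend on
the classification of finite simple groups through the results that we quote.
We do not decide whether the statement {\bf (iii)} holds for all visible chief
factors.

\begin{rmk}\rm
Some properties close to $p$-solvability are not determined by the Brauer table,
even for solvable groups with trivial $O_p$. Take $p=2$. In $\mathrm{GL}_2(5)$,
let $L_1$ be a Singer cycle of order $24$, let $L_2\leq\mathrm{SL}_2(5)$ be
isomorphic to $\mathrm{SL}_2(3)$, and let $L_3$ and $L_4$ be their respective
normalizers, of orders $48$ and $96$. Set $G_i=\mathbb F_5^2\rtimes L_i$.
Each $L_i$ is transitive on the nonzero vectors, and its elements of order $3$
fix none of them. Hence the $2$-regular classes of $G_i$ come from those of
$L_i$, together with one class of elements of order $5$. The irreducible Brauer
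characters are those of $L_i/O_2(L_i)$ and one further character, whose values
on elements of orders $1,5,3$ are $24,-1,0$. The quotient $L_i/O_2(L_i)$ is cyclic
of order $3$ for $i=1,2$, and is $\mathrm S_3$ for $i=3,4$.
So $G_1$ and $G_2$ have the same Brauer table, although only $G_1$ is
$2$-nilpotent. Likewise $G_3$ and $G_4$ have the same Brauer table, although their
orders differ and their $2$-lengths are $1$ and $2$.
\end{rmk}

In Sections 2 to 4, $G$ and $H$ have the same Brauer table and the two bijections
are fixed. For a finite group $X$ and complex functions $\alpha,\beta$ on $X^0$,
we set
$$(\alpha,\beta)_X=\frac1{|X|}\sum_{x\in X^0}\alpha(x)\overline{\beta(x)}.$$
We refer to \cite{N98} for the standard facts on Brauer characters.

\section{Classes and normal subgroups of the group $G$}

In this section, we collect the information which comes directly from the
table. These elementary facts are not claimed to be new (compare \cite{N23}).

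The table is an invertible matrix, and $|\varphi(g)|\leq\varphi(1)$ for all
$g\in G^0$. So $\{1\}$ is the only class at which every $\varphi$ takes the value
$\max_g|\varphi(g)|$. Thus the identity classes of $G$ and $H$ correspond. Set
$$\kappa(G)=\max_{\varphi\in\IBr(G)}\frac{\varphi(1)\,|G|}{\Phi_\varphi(1)}.$$

\begin{lem}\label{classes}
Let $g\in G^0$ and $h\in H^0$ lie in corresponding classes.

\noindent{\bf (i)} We have $|C_G(g)|_{p'}=|C_H(h)|_{p'}$. In particular,
$|G|_{p'}=|H|_{p'}$.

\noindent{\bf (ii)} For a prime $s\neq p$, $g$ is an $s$-element if and only if
$h$ is an $s$-element.

\noindent{\bf (iii)} We have $\kappa(G)=\kappa(H)$. Moreover $\kappa(G)\leq|G|$,
with equality if and only if $G$ has a block of defect zero.
\end{lem}

\begin{proof}
Set $a_\varphi=\Phi_\varphi(g)/|C_G(g)|$. By the orthogonality relations,
$\sum_\varphi a_\varphi\overline\varphi$ is the characteristic function of the
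class of $g$. Hence the numbers $a_\varphi$ are determined by the table.

Let $P$ be a Sylow $p$-subgroup of $C_G(g)$. The eigenspaces of $g$ on a
projective $kG$-module are projective $kP$-modules, so their dimensions are
divisible by $|P|$. Therefore all $|C_G(g)|_{p'}a_\varphi$ are algebraic integers.
Conversely, let $m$ be a positive integer such that all $ma_\varphi$ are algebraic
integers. We have
$$\frac m{|C_G(g)|}=\sum_\varphi ma_\varphi\,(1,\varphi)_G.$$
The numbers $(1,\varphi)_G$ are entries of the inverse of the Cartan matrix, so
they lie in $\mathbb Z[1/p]$. Thus the rational number $m/|C_G(g)|$ lies in
$\mathbb Z[1/p]$, and $|C_G(g)|_{p'}$ divides $m$. So $|C_G(g)|_{p'}$ is the least
such $m$, which proves {\bf (i)}.

Let $\mathfrak s$ be a maximal ideal of the ring of algebraic integers containing
$s$. If $g$ is an $s$-element, then
$\varphi(g)\equiv\varphi(1)\pmod{\mathfrak s}$ for all $\varphi\in\IBr(G)$.
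The same congruences then hold at $h$ for all irreducible Brauer characters of
$H$, and hence for all its ordinary characters. By \cite[Theorem 8.20]{I76},
the $s'$-part of $h$ is trivial. By symmetry, {\bf (ii)} follows.

Taking $g=1$ in the first paragraph, we get $\kappa(G)=\kappa(H)$. Finally
$\varphi(1)\leq\Phi_\varphi(1)$, with equality exactly when the simple module
affording $\varphi$ is projective. This proves {\bf (iii)}.
\end{proof}

Denote by $\mathcal N(G)$ the set of normal subgroups $L$ of $G$ such that
$O_p(G/L)=1$.

\begin{lem}\label{lattice}
There is an isomorphism of posets $\mathcal N(G)\to\mathcal N(H)$,
$L\mapsto\widetilde L$, such that the $p$-regular classes contained in $L$
correspond to those contained in $\widetilde L$, and $G/L$ and $H/\widetilde L$
have the same Brauer table.
\end{lem}

\begin{proof}
For any finite group $X$, the intersection of the kernels of the simple
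$kX$-modules is $O_p(X)$. So the members of $\mathcal N(G)$ are exactly the
subgroups $L_Y=\bigcap_{\varphi\in Y}\ker\varphi$ with $Y\subseteq\IBr(G)$, and
$L=L_{\IBr(G/L)}$ for $L\in\mathcal N(G)$. An element $g\in G^0$ lies in $L_Y$
if and only if $\varphi(g)=\varphi(1)$ for all $\varphi\in Y$.

On the other hand, $\varphi$ belongs to $\IBr(G/L)$ if and only if
$\varphi(g)=\varphi(1)$ for all $g\in L^0$. Indeed, this condition says that the
image of $L$ in $G/\ker\varphi$ is a normal $p$-subgroup, and such a subgroup is
trivial. Hence the table determines which subsets of $\IBr(G)$ have the form
$\IBr(G/L)$ with $L\in\mathcal N(G)$, and which $p$-regular classes lie in each $L$.
This gives the isomorphism of posets. Every $p$-regular element of $G/L$ is the
image of an element of $G^0$. So the table of $G/L$ is obtained by keeping the
rows in $\IBr(G/L)$ and deleting repeated columns.
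\end{proof}

\begin{lem}\label{minimal}
Assume that $O_p(G)=O_p(H)=1$, and let $L$ be a minimal nontrivial member of
$\mathcal N(G)$. Set $N=O^p(L)$ and $M=O^p(\widetilde L)$. Then $N$ and $M$ are
minimal normal subgroups of $G$ and $H$, and the $p$-regular classes contained in
them correspond. Moreover $|N|_{p'}=|M|_{p'}$, and $N$ is abelian if and only if
$M$ is abelian.
\end{lem}

\begin{proof}
Let $N_1$ be a minimal normal subgroup of $G$ contained in $L$. It is not a
$p$-group, so $O^p(N_1)=N_1$. The inverse image of $O_p(G/N_1)$ in $G$ belongs to
$\mathcal N(G)$, and it lies in $L$ because $O_p(G/L)=1$. So it is equal to $L$.
Thus $L/N_1$ is a $p$-group and $N=N_1$. The same argument applies to $M$.

We have $N^0=L^0$ and $M^0=\widetilde L^0$, so the assertion on classes follows from
Lemma \ref{lattice}. By Lemmas \ref{classes} and \ref{lattice},
$$|N|_{p'}=\frac{|G|_{p'}}{|G/L|_{p'}}
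=\frac{|H|_{p'}}{|H/\widetilde L|_{p'}}=|M|_{p'}.$$
By Burnside's theorem, each of $N$ and $M$ is abelian exactly when this number is
a prime power.
\end{proof}

\section{Orthogonality on a normal subgroup of $G$}

Let $N$ be a normal subgroup of $G$. Denote by $V$ the space of $G$-invariant
complex functions on $N^0$, and set
$$\mathcal X(G,N)=\{\varphi|_{N^0}/\varphi(1)\mid\varphi\in\IBr(G)\}.$$
For a $G$-orbit $\Omega$ on $\IBr(N)$, set
$$\theta_\Omega=\sum_{\theta\in\Omega}\theta
\qquad\mbox{and}\qquad
\Phi_\Omega=\sum_{\theta\in\Omega}\Phi_\theta|_{N^0}.$$
Since $G$ permutes the basis $\IBr(N)$ of the class functions on $N^0$, the
functions $\theta_\Omega$ form a basis of $V$. By Clifford's theorem,
$\mathcal X(G,N)$ consists of the functions $\theta_\Omega/\theta_\Omega(1)$.

We call $w\in V$ an \emph{orthogonalizing function} for $(G,N)$ if its values are
positive real numbers and $(w\xi,\eta)_N=0$ for all distinct
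$\xi,\eta\in\mathcal X(G,N)$.

\begin{lem}\label{transfer}
Let $M$ be a normal subgroup of $H$ such that the $p$-regular classes of $G$ in
$N$ correspond to those of $H$ in $M$. Then the bijection of classes identifies
$\mathcal X(G,N)$ with $\mathcal X(H,M)$. If $w$ is an orthogonalizing function
for $(G,N)$, then $K'\mapsto w(K)|K|/|K'|$ is an orthogonalizing function for
$(H,M)$.
\end{lem}

\begin{proof}
The first assertion holds because $\varphi(1)=\varphi'(1)$. The condition on $w$
reads $\sum_K|K|\,w(K)\,\xi(K)\overline{\eta(K)}=0$, where $K$ runs over the classes
of $G$ in $N^0$. This gives the second assertion.
\end{proof}

\begin{prop}\label{key}
Keep the notation above.

\noindent{\bf (i)} If $N$ is a $p'$-group, then the orthogonalizing functions for
$(G,N)$ are the positive constants.

\noindent{\bf (ii)} If $O_{p'}(N)=1$ and $(G,N)$ has an orthogonalizing function,
then $N$ has only one block.
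\end{prop}

\begin{proof}
Let $w$ be an orthogonalizing function. For orbits $\Omega$ and $\Delta$, the number
$(\Phi_\Omega,\theta_\Delta)_N$ is $|\Omega|$ if $\Delta=\Omega$, and is $0$
otherwise. So the orthogonal complement in $V$ of the functions $\theta_\Delta$
with $\Delta\neq\Omega$ is the line spanned by $\Phi_\Omega$. Hence
\begin{equation}\label{proj}
w\,\theta_\Omega=c_\Omega\,\Phi_\Omega
\end{equation}
for some nonzero scalar $c_\Omega$. Taking the orbit of the trivial character, we
see that $w$ is a nonzero multiple of $\Phi_1|_{N^0}$, where $\Phi_1$ is the character
of the projective cover of the trivial module of $N$. If $N$ is a $p'$-group, then
$\Phi_1=1$, and the positive constants are orthogonalizing by the ordinary
orthogonality relations. This proves {\bf (i)}.

Now assume that $O_{p'}(N)=1$. The ordinary character $\Phi_1$ vanishes on
$p$-singular elements, so its kernel is a normal $p'$-subgroup of $N$. Thus $\Phi_1$ is
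faithful, and $w(x)\neq w(1)$ for $1\neq x\in N^0$. By interpolation, the
characteristic function $\delta$ of $\{1\}$ is a polynomial in $w$.

The principal block of $N$ is $G$-stable. So $V=V_0\oplus V_1$, where $V_0$ is spanned
by the $\theta_\Omega$ with $\Omega$ in the principal block, and $V_1$ by the
remaining ones. All irreducible Brauer constituents of $\Phi_\theta$ lie in the
block of $\theta$. Hence $\theta_\Omega\in V_i$ implies $\Phi_\Omega\in V_i$.
By the equality (\ref{proj}), both $V_0$ and $V_1$ are stable under multiplication
by $w$, and therefore under multiplication by $\delta$. Since
$\delta\,\theta_\Omega=\theta_\Omega(1)\,\delta$ and $\theta_\Omega(1)>0$, each nonzero
$V_i$ contains $\delta$. But $V_0\neq0$ and $V_0\cap V_1=0$. So $V_1=0$, which proves
{\bf (ii)}.
\end{proof}

For a nonabelian simple group $S$, denote by $d_p(S)$ the least degree of a
nontrivial irreducible Brauer character. When $N\neq1$ is a $p'$-group, set
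$$\mu(G,N)=\min\{(\xi,\xi)_N^{-1}\mid 1\neq\xi\in\mathcal X(G,N)\}.$$

\begin{lem}\label{mu}
Assume that $N\cong S^a$ is a minimal normal subgroup of $G$, where $S$ is a
nonabelian simple $p'$-group. Then
$$a\,d_p(S)^2\leq\mu(G,N)\leq a\,|\Out(S)|\,d_p(S)^2.$$
\end{lem}

\begin{proof}
Set $d=d_p(S)$. For $\xi=\theta_\Omega/\theta_\Omega(1)$ and $\theta\in\Omega$, we have
$(\xi,\xi)_N^{-1}=|\Omega|\,\theta(1)^2$. Suppose that $\theta$ is nontrivial on exactly
$j\geq1$ simple factors of $N$. Since $G$ is transitive on the $a$ factors,
$|\Omega|\geq a/j$. So $|\Omega|\,\theta(1)^2\geq ad^{2j}/j\geq ad^2$.
For the upper bound, choose $\theta$ with $j=1$ and $\theta(1)=d$. For each factor,
at most $|\Out(S)|$ conjugates of $\theta$ are nontrivial on that factor. Hence
$|\Omega|\leq a\,|\Out(S)|$.
\end{proof}

\section{Proof of Theorem \ref{MT}}

We use two consequences of the classification of finite simple groups.

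\medskip\noindent{\bf (A)} If $p$ is odd, then every nonabelian finite simple group
has a nonprincipal $p$-block (see \cite{BM85} and \cite{H85}).

\medskip\noindent{\bf (B)} Let $S$ and $T$ be nonabelian finite simple groups with
$|S|^a=|T|^b$ for positive integers $a,b$. Then $a=b$. Moreover either $S\cong T$,
or, after interchanging $S$ and $T$ if necessary, $(S,T)$ is
$(A_8,\mathrm{PSL}_3(4))$ or $(\mathrm{PSp}_{2n}(q),\Omega_{2n+1}(q))$ with $n\geq3$
and $q$ odd (see \cite[Theorem 6.1]{KLST}).

\medskip
We call the ordered pairs listed in {\bf (B)} \emph{exceptional}.

\begin{lem}\label{pairs}
Let $(S,T)$ be an exceptional pair.

\noindent{\bf (i)} If $p$ does not divide $|S|$, then
$|\Out(S)|\,d_p(S)^2<d_p(T)^2$.

\noindent{\bf (ii)} For every prime $p$, the Brauer tables of $S$ and $T$ are
different.
\end{lem}

\begin{proof}
For $(A_8,\mathrm{PSL}_3(4))$ we use \cite{Atlas}. The inequality in {\bf (i)} is
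$2\cdot7^2<20^2$. The two groups have respectively $2$ and $1$ classes of nontrivial
$3$-elements, and $1$ and $2$ classes of nontrivial $5$-elements. One of the primes
$3,5$ differs from $p$, so {\bf (ii)} follows from Lemma \ref{classes} {\bf (ii)}.

Now let $(S,T)=(\mathrm{PSp}_{2n}(q),\Omega_{2n+1}(q))$, where $q=r^f$ for an odd prime
$r$. Suppose that $p\neq r$. The Weil characters of odd degree $(q^n\pm1)/2$ are
characters of $S$, so $d_p(S)\leq(q^n+1)/2$. Also $|\Out(S)|=2f\leq q-1$.
By \cite{LS74} (see \cite[Table 5.3.A]{KL90}), we have $d_p(T)\geq27$ if $(n,q)=(3,3)$,
and otherwise
$$d_p(T)\geq q^{n-1}(q^{n-1}-1)>(q-1)q^n.$$
As $2\cdot14^2<27^2$, we get $|\Out(S)|\,d_p(S)^2<d_p(T)^2$ in both cases. This proves
{\bf (i)}, and also {\bf (ii)} for $p\neq r$.

If $p=r$, then the natural module of $T$ affords an irreducible Brauer character of
degree $2n+1$. By \cite{L01} and Steinberg's tensor product theorem, a nontrivial simple
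$k\mathrm{Sp}_{2n}(q)$-module has dimension $2n$ or at least $2n^2-n-2$. So $S$ has no
irreducible Brauer character of degree $2n+1$.
\end{proof}

\begin{lem}\label{divides}
In the situation of Lemma \ref{minimal}, $p$ divides $|N|$ if and only if it divides
$|M|$.
\end{lem}

\begin{proof}
If $N$ and $M$ are abelian, then both are $p'$-groups. So assume that both are
nonabelian. If $p=2$, then both have even order by the Feit--Thompson theorem.
Let $p$ be odd, and suppose that $p$ divides $|N|$ but not $|M|$.
By Proposition \ref{key} {\bf (i)}, $(H,M)$ has an orthogonalizing function.
By Lemma \ref{transfer}, so does $(G,N)$. Now $N\cong S^a$ for a nonabelian simple
group $S$ of order divisible by $p$, so $O_{p'}(N)=1$. By Proposition \ref{key}
{\bf (ii)}, $N$ has only one block. Then $S$ has only one block, contrary to
{\bf (A)}. The converse follows by symmetry.
\end{proof}

\begin{lem}\label{iso}
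In the situation of Lemma \ref{minimal}, assume that $N$ is a $p'$-group. Then
$N\cong M$.
\end{lem}

\begin{proof}
By Lemmas \ref{minimal} and \ref{divides}, we have $|N|=|M|$. This settles the
abelian case, where both groups are elementary abelian. Otherwise, by {\bf (B)},
$N\cong S^a$ and $M\cong T^a$ with $S$ and $T$ nonabelian simple. Suppose that
$S\not\cong T$. By symmetry we may assume that $(S,T)$ is exceptional.

By Lemma \ref{transfer} and Proposition \ref{key} {\bf (i)}, the ratio $|K|/|K'|$ is
constant on the classes $K$ of $G$ in $N$. It is equal to $1$ at the identity class.
So corresponding classes have the same size, and $\mu(G,N)=\mu(H,M)$. But by Lemmas
\ref{mu} and \ref{pairs},
$$\mu(G,N)\leq a\,|\Out(S)|\,d_p(S)^2<a\,d_p(T)^2\leq\mu(H,M),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
We argue by induction on $|\IBr(G)|$. Factoring out $O_p(G)$ and $O_p(H)$ changes
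neither the tables nor the visible chief factors, so we assume that both subgroups are
trivial. If $|\IBr(G)|=1$, then $G=H=1$. Otherwise choose $L$, $N$ and $M$ as in
Lemma \ref{minimal}. Since $L/N$ is a $p$-group, the visible chief factors of $G$ are
$N$ and those of $G/L$. Similarly, those of $H$ are $M$ and those of $H/\widetilde L$.
The pair $N,M$ satisfies {\bf (i)}, {\bf (ii)} and {\bf (iii)} by Lemmas
\ref{minimal}, \ref{divides} and \ref{iso}. By Lemma \ref{lattice}, $G/L$ and
$H/\widetilde L$ have the same Brauer table, and $|\IBr(G/L)|<|\IBr(G)|$. So induction
gives the required bijection. The last assertion holds because a group is $p$-solvable
exactly when all its visible chief factors are $p'$-groups.
\end{proof}

\begin{cor}
Assume that $G$ and $H$ have the same Brauer table, and let $\pi$ be any set of primes.
Then $G$ is $\pi$-separable (resp.\ $\pi$-solvable) if and only if $H$ is. If $G$ is
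$p$-solvable, then $G$ and $H$ have the same composition factors, with multiplicities,
apart from those of order $p$.
\end{cor}

\begin{proof}
The two properties depend only on the sets of prime divisors of the nonabelian chief
factors. These sets agree by Theorem \ref{MT} {\bf (i)} and {\bf (ii)}. The last
assertion follows from Theorem \ref{MT} {\bf (iii)}.
\end{proof}

\section{Proof of Theorem \ref{ST}}

In this section, $S$ and $T$ are nonabelian finite simple groups with the same Brauer
table. By Theorem \ref{MT}, their orders have the same $p'$-part and the same prime
divisors. We use the following result (see \cite[Corollary 2]{GO96}).

\medskip\noindent{\bf (C)} If a nonabelian finite simple group has no $p$-block of
defect zero, then $p\leq3$ and the group is alternating or is one of
$M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$.
Every simple group of Lie type has a $p$-block of defect zero.

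\medskip
By Lemma \ref{classes} {\bf (iii)}, if $S$ has a block of defect zero and $T$ has none,
then $|S|=\kappa(S)=\kappa(T)<|T|$. In that case
\begin{equation}\label{smaller}
|T|=p^e\,|S|\quad\mbox{for some } e\geq1.
\end{equation}

\begin{lem}\label{alt}
If $S$ and $T$ are both alternating, then $S\cong T$.
\end{lem}

\begin{proof}
Suppose that $S=A_m$ and $T=A_n$ with $5\leq m<n$. Then $n!/m!$ is a power of $p$.
So $m=n-1$ and $n$ is a power of $p$. Since $p$ divides $|S|$, we have $n\neq p$, and
thus $n\geq8$ and $p\leq n/2$. By Bertrand's postulate, there is a prime $s$ with
$n/2<s\leq n-3$. The nontrivial $s$-elements of $A_n$ and $A_{n-1}$ are $s$-cycles, and
their centralizers have orders $s(n-s)!/2$ and $s(n-1-s)!/2$. The quotient $n-s$ of these
orders is greater than $1$ and prime to $p$. This contradicts Lemma \ref{classes}.
\end{proof}

\begin{lem}\label{small}
Assume that $T$ has no block of defect zero and that all prime divisors of $|T|$ are at
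most $19$. Then $S\cong T$.
\end{lem}

\begin{proof}
By {\bf (C)}, $p\leq3$ and the set of prime divisors of $|T|$ appears in the left column
below. By \cite[Table 1]{Z09}, the right column lists all simple groups with that set of
prime divisors, in the notation of \cite{Atlas}.
$$
\begin{array}{l|l}
2,3,5 & A_5,\ A_6,\ U_4(2)\\
2,3,5,7 & A_7,\ldots,A_{10},\ J_2,\ L_2(49),\ L_3(4),\ U_3(5),\\
 & U_4(3),\ S_4(7),\ S_6(2),\ O_8^+(2)\\
2,3,5,11 & M_{11},\ M_{12},\ U_5(2)\\
2,3,5,7,11 & A_{11},\ A_{12},\ M_{22},\ HS,\ McL,\ U_6(2)\\
2,3,5,7,11,13 & A_{13},\ldots,A_{16},\ Suz,\ Fi_{22},\ L_6(3)\\
2,3,5,7,11,13,17 & A_{17},\ A_{18}\\
2,3,5,7,11,13,17,19 & A_{19},\ldots,A_{22},\ {}^2E_6(2)
\end{array}
$$
Suppose that $S\not\cong T$, and compare the $p'$-parts of the orders within each row.

For $p=3$, the only coincidences occur in $\{A_8,A_9,L_3(4)\}$ and $\{A_{10},J_2\}$.
These five groups have irreducible characters of $3$-defect zero, of degrees $45$, $162$,
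$63$, $567$ and $189$ respectively. So none of them is $T$.

For $p=2$, the only coincidences occur in $\{A_7,A_8,L_3(4)\}$, $\{A_9,S_6(2)\}$ and
$\{A_{15},A_{16}\}$. The groups $A_8\cong L_4(2)$, $L_3(4)$ and $S_6(2)$ have blocks of
defect zero. By Lemma \ref{alt}, $(S,T)$ is therefore $(L_3(4),A_7)$ or $(S_6(2),A_9)$.
In both cases $|S|>|T|$, contrary to the equality (\ref{smaller}).
\end{proof}

\begin{lem}\label{large}
Assume that $T$ has no block of defect zero and that $|T|$ has a prime divisor greater
than $19$. Then $S\cong T$.
\end{lem}

\begin{proof}
By {\bf (C)}, $p\leq3$, and $T$ is $A_n$ with $n\geq23$ or is one of $M_{24}$, $Co_1$,
$Co_3$, $Ru$, $B$. In particular, $23$ or $29$ divides $|T|$.

Suppose that $S$ is of Lie type in characteristic $r$. The order formulas give
$|S|<|S|_r^3$. By the equality (\ref{smaller}), we have
\begin{equation}\label{cube}
|T|_{p'}\leq|S|<|T|_r^3.
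\end{equation}
We claim that $r\leq3$ and that all prime divisors of $|T|$ are at most $47$.
For the five sporadic groups, in the order listed, the largest values of $|T|_r$ with
$r\geq5$ are $23$, $5^4$, $5^3$, $5^3$ and $5^6$. In each case the cube of this value is less
than $|T|_{p'}$ (see \cite{Atlas}), and the claim follows. For $T=A_n$, we have
$$|T|_{p'}\geq n!/2^n>(n/2\mathrm e)^n
\qquad\mbox{and}\qquad |T|_r\leq r^{n/(r-1)}.$$
So (\ref{cube}) gives $n<2\mathrm e\,r^{3/(r-1)}$. The right-hand side is less than $19$
for $r\geq5$, and less than $44$ for every $r$. This proves the claim.

Apart from the power of $r$ and the division by the order of a center, the order formula
for $S$ is a product of factors $r^m\pm1$, together with a factor $q^8+q^4+1$ when
$S={}^3D_4(q)$. Every prime divisor of these factors divides $|S|$. Whether a prime $s>3$
divides such a factor depends only on the multiplicative order of $r$ modulo $s$. Now $2$
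has order $11$ modulo both $23$ and $89$, and order $28$ modulo both $29$ and $113$.
Similarly, $3$ has order $11$ modulo both $23$ and $3851$, and order $28$ modulo both $29$
and $16493$. Since $23$ or $29$ divides $|S|$, so does one of the primes $89$, $113$, $3851$,
$16493$. This contradicts the claim.

So $S$ is alternating or sporadic. If the order of a sporadic group has a prime divisor
greater than $19$, then it misses some prime below its largest prime divisor
(see \cite{Atlas}). Hence $S$ and $T$ are both alternating or both sporadic. In the first
case we apply Lemma \ref{alt}. In the second case, each of $Co_1$, $Ru$ and $B$ is the only
sporadic group with its set of prime divisors. The sporadic groups with the prime divisors
of $M_{24}$ and $Co_3$ are $M_{23}$, $M_{24}$, $Co_3$ and $Co_2$. Their orders are
$7\cdot11\cdot23$ times
$$2^7\cdot3^2\cdot5,\qquad 2^{10}\cdot3^3\cdot5,\qquad
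2^{10}\cdot3^7\cdot5^3,\qquad 2^{18}\cdot3^6\cdot5^3.$$
These numbers have distinct $2'$-parts and distinct $3'$-parts. So $S\cong T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ST}]
If both groups have a block of defect zero, then $|S|=|T|$ by Lemma \ref{classes}
{\bf (iii)}, and $S\cong T$ by {\bf (B)} and Lemma \ref{pairs} {\bf (ii)}. Otherwise we may
assume that $T$ has no such block, and Lemmas \ref{small} and \ref{large} apply.
\end{proof}

As an application, we recognize the simple groups within a larger class, which contains
all perfect groups.

\begin{cor}
Let $S$ be a nonabelian finite simple group, and let $G$ be a finite group with no quotient
of order $p$. If $G$ and $S$ have the same Brauer table, then $G/O_p(G)\cong S$.
\end{cor}

\begin{proof}
We may assume that $O_p(G)=1$. By Lemma \ref{lattice}, $\mathcal N(G)=\{1,G\}$. By Lemma
\ref{minimal}, $G=O^p(G)$ is a nonabelian minimal normal subgroup of itself. So $G$ is
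simple, and Theorem \ref{ST} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B85} P. Brockhaus, On the radical of a group algebra,
J. Algebra 95 (1985), 454--472.

\bibitem{BM85} P. Brockhaus and G. O. Michler, Finite simple groups of Lie type have
non-principal $p$-blocks, $p\neq2$, J. Algebra 94 (1985), 113--125.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
Atlas of Finite Groups, Clarendon Press, Oxford, 1985.

\bibitem{GO96} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups,
Trans. Amer. Math. Soc. 348 (1996), 331--347.

\bibitem{H85} M. E. Harris, On the $p$-deficiency class of a finite group,
J. Algebra 94 (1985), 411--424.

\bibitem{I76} I. M. Isaacs, Character Theory of Finite Groups, Academic Press,
New York, 1976.

\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, Composition factors
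from the group ring and Artin's theorem on orders of simple groups,
Proc. London Math. Soc. (3) 60 (1990), 89--122.

\bibitem{KL90} P. Kleidman and M. Liebeck, The Subgroup Structure of the Finite Classical
Groups, Cambridge University Press, Cambridge, 1990.

\bibitem{LS74} V. Landazuri and G. M. Seitz, On the minimal degrees of projective
representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.

\bibitem{L01} F. L\"ubeck, Small degree representations of finite Chevalley groups in
defining characteristic, LMS J. Comput. Math. 4 (2001), 135--169.

\bibitem{N98} G. Navarro, Characters and Blocks of Finite Groups,
Cambridge University Press, Cambridge, 1998.

\bibitem{N23} G. Navarro, What do the modular characters know?,
Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 117 (2023).

\bibitem{Z09} A. V. Zavarnitsine, Finite simple groups with narrow prime spectrum,
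Sib. \`Elektron. Mat. Izv. 6 (2009), 1--12.

\end{thebibliography}

\end{document}
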